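\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16cm,top=2.5cm,bottom=2.5cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\tX}{\widetilde X}
\newcommand{\hh}{\widehat h}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharpness of the holomorphic Morse inequalities]{On the sharpness of the holomorphic Morse inequalities and lower energy forms with flat coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

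\begin{abstract}
Let $L$ be a holomorphic line bundle over a compact complex manifold of dimension $n$. Demailly asked whether the holomorphic Morse inequalities become equalities when one takes the infimum over all Hermitian metrics on $L$. We show that the answer is negative for every $n\geq3$ and every degree $1\leq q\leq n-1$. For $n\geq5$ the inequality can remain strict even when the cohomology is maximized over all line bundles with nearby normalized Chern class. The examples are non-K\"ahler. They also show that asymptotic cohomology is not determined by the Bott--Chern class, that it need not be a limit, and that the Kodaira Laplacian of $L^k$ can have of the order of $k^n$ small non-zero eigenvalues for every choice of metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $X$ be a compact connected complex manifold of dimension $n$ and let $L$ be a holomorphic line bundle over $X$. Let $u=c_1(L,h)$ be the curvature form of a smooth Hermitian metric $h$ on $L$. We write $X(u,q)$ for the open set where $u$ is non-degenerate with exactly $q$ negative eigenvalues. By the theorem of Andreotti and Grauert \cite{AG62}, if $u$ has at least $n-q+1$ positive eigenvalues everywhere, then $H^j(X,L^k)=0$ for $j\geq q$ and large $k$. Demailly's holomorphic Morse inequalities \cite{Dem85} are a quantitative form of this theorem. Put
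\[
\hh^q(X,L):=\limsup_{k\to\infty}\frac{n!}{k^n}h^q(X,L^k),\qquad
\cM^q(X,L):=\inf_h\int_{X(u,q)}(-1)^qu^n .
\]
Following \cite{Dem10}, we also consider the regularized quantity
\[
\hh^q_{\NS}(X,L):=\sup\ \limsup_{\nu\to\infty}\frac{n!}{k_\nu^n}h^q(X,L_\nu).
\]
The supremum is over all sequences of line bundles $L_\nu$ and integers $k_\nu\to\infty$ such that $c_1(L_\nu)/k_\nu\to c_1(L)$ in the Bott--Chern group $H^{1,1}_{BC}(X,\R)$. The Morse inequalities give
\begin{equation}\label{e-chain}
\hh^q(X,L)\leq\hh^q_{\NS}(X,L)\leq\cM^q(X,L).
\end{equation}
Demailly proposed the following converse to the Andreotti--Grauert theorem.

\begin{quest}[\cite{Dem10,Dem11}]\label{q}
Does $\hh^q(X,L)=\cM^q(X,L)$ hold for every compact complex manifold $X$, every $L$ and every $q$? Does at least $\hh^q_{\NS}(X,L)=\cM^q(X,L)$ hold?
\end{quest}

On projective manifolds the functions $\hh^q$ were introduced by K\"uronya \cite{Kur06}, who proved that they are continuous functions of the numerical class. So the two forms of the question agree there. Demailly \cite{Dem11} proved the equality on projective surfaces, and for $q=0$ on all projective manifolds.

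There is also a pointwise converse, which asks for a metric of prescribed signature when the cohomology vanishes (see Totaro \cite{Tot13}). It was proved for surfaces by Matsumura \cite{Mat13}, and for the top degree on projective manifolds by Yang \cite{Yang19}. Ottem \cite{Ott12} disproved it in general by a topological obstruction. His argument produces points where the curvature has the wrong signature, but gives no lower bound for the integral over these points. To our knowledge no strict inequality in \eqref{e-chain} was known.

Our argument has a parallel in the work of Hsiao and Marinescu \cite{HM19} on the $\overline\partial$-Neumann Laplacian. They show that the spectral projection onto forms of low energy is governed by the local geometry alone, while the projection onto the kernel requires a global closed range condition. The corresponding local statement for line bundles is in \cite{HM14}; see also \cite{Ber04,LSW22,PSW24}. In our setting a similar distinction gives an obstruction. Twisting by a flat bundle does not change the local geometry, so it does not change the asymptotic number of lower energy forms per unit of rank, whatever the metric. If the twist enlarges the kernel by an amount of order $k^n$, then no metric can be sharp for the untwisted bundle. Local systems are used in a similar way in real Morse theory \cite{Nov86}. On projective manifolds flat twists never affect the cohomology at order $k^n$, and our task is to find manifolds on which they do.

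The first result answers the first part of Question~\ref{q}.

\begin{thm}\label{t-1}
Let $n\geq3$ and $1\leq q\leq n-1$. There exist a compact complex manifold $X$ of dimension $n$ and holomorphic line bundles $L_0,L_1,L_2$ over $X$, which differ by unitary flat line bundles, such that
\[
\hh^q(X,L_1)<\hh^q(X,L_0)\leq\cM^q(X,L_1),
\]
and such that the sequence $k^{-n}h^q(X,L_2^k)$ does not converge.
\end{thm}

The regularization $\hh^q_{\NS}$ includes all twists by unitary flat line bundles, so Theorem~\ref{t-1} says nothing about it. For the second part of the question we use a flat bundle of rank two whose effect is not reproduced by any line bundle.

\begin{thm}\label{t-2}
Let $n\geq5$ and $2\leq q\leq n-2$. There exist a compact complex manifold $X$ of dimension $n$ and a holomorphic line bundle $L$ over $X$ such that
\[
\hh^q_{\NS}(X,L)<\cM^q(X,L).
\]
\end{thm}

The same examples show that the strong Morse inequalities are not sharp either (Remark~\ref{r-strong}). They also give line bundles for which no choice of metrics produces a spectral gap.

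\begin{cor}\label{c-small}
Let $(X,L,q)$ be as in Theorem~\ref{t-2}, or as in Theorem~\ref{t-1} with $L=L_1$. There is $c>0$ with the following property. For all Hermitian metrics on $X$ and $L$ and every $m\in\mathbb N$, the Kodaira Laplacian on $L^k$-valued $(0,q)$-forms has at least $ck^n$ eigenvalues in $(0,k^{-m}]$ when $k$ is large.
\end{cor}

Our manifolds are not K\"ahler (Remark~\ref{r-kahler}). We do not settle Question~\ref{q} for projective or K\"ahler manifolds, nor its second part in dimensions three and four.

Section~\ref{s-prelim} recalls the facts we need about lower energy forms. In Section~\ref{s-man} we construct the manifolds as quotients of open subsets of toric varieties. In Section~\ref{s-weights} we express the twisted cohomology of a thickened divisor as an integral of twisted Betti numbers. In Section~\ref{s-tube} we choose the divisor so that the dependence on the twist is explicit. Section~\ref{s-pic} describes all line bundles on the five-dimensional example, and Section~\ref{s-proof} completes the proofs.

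\section{Preliminaries}\label{s-prelim}

\subsection{Standard notations}
Let $N=\Z^n$, let $M$ be the dual lattice, and let $N_\R$, $M_\R$ be the associated real vector spaces. The Lebesgue measure $d\xi$ on $M_\R$ gives $M$ covolume one. We write $z^\xi$ for the monomial with exponent $\xi\in M$, and $T=(S^1)^n$ for the compact torus. We use the basic theory of toric varieties as in \cite{Ful93}. A ray of a fan is identified with its primitive generator. Cones are said to be disjoint if they meet only at the origin, and their interiors and boundaries are taken in $N_\R\setminus\{0\}$.

\subsection{Lower energy forms}
Fix Hermitian metrics on $X$ and $L$, and let $u$ be the curvature form. Let $H^q_{\leq\lambda}(X,L^k)$ be the sum of the eigenspaces of the Kodaira Laplacian on $L^k$-valued $(0,q)$-forms with eigenvalue at most $\lambda$. The leading term of the density of this space at a point is determined by $u$ at that point, and an auxiliary vector bundle only multiplies it by the rank. We use this in the following form.

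\begin{thm}\label{t-low}
{\rm(i)} {\rm(\cite{Dem85}, \cite[Theorem 1.7.1]{MM07})} For every holomorphic vector bundle $E$ of rank $r$,
\[
h^q(X,L^k\otimes E)\leq r\,\frac{k^n}{n!}\int_{X(u,q)}(-1)^qu^n+o(k^n).
\]
The same holds for $\sum_{j\leq q}(-1)^{q-j}h^j(X,L^k\otimes E)$, with the integral taken over $\bigcup_{j\leq q}X(u,j)$.

{\rm(ii)} {\rm(\cite{HM14})} For every $m\geq2n+1$,
\[
\liminf_{k\to\infty}\frac{n!}{k^n}\dim H^q_{\leq k^{-m}}(X,L^k)\geq\int_{X(u,q)}(-1)^qu^n .
\]
\end{thm}

Part (ii) is the integrated form, by Fatou's lemma, of the local Morse inequalities of \cite{HM14}. It is needed only for Corollary~\ref{c-small}. Part (i) gives, for every $E$ of rank $r$,
\begin{equation}\label{e-lower}
\cM^q(X,L)\geq\limsup_{k\to\infty}\frac{n!}{r\,k^n}h^q(X,L^k\otimes E).
\end{equation}
We also need a standard uniform bound. Fix a norm on the finite dimensional space $H^{1,1}_{BC}(X,\R)$.

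\begin{lem}\label{l-bound}
There is $C>0$ such that $h^q(X,F)\leq C(1+\|c_1(F)\|)^n$ for every holomorphic line bundle $F$ and every $q$.
\end{lem}

\begin{proof}
Fix a space of smooth closed real $(1,1)$-forms which maps isomorphically onto $H^{1,1}_{BC}(X,\R)$, and give $F$ a metric with curvature in this space. Put $\kappa=1+\|c_1(F)\|$. On a coordinate ball of fixed radius around any point $x$, the bundle $F$ has a frame whose weight vanishes at $x$ together with its differential and is $O(\kappa)$ in each $C^l$ norm. After a dilation by $\kappa^{1/2}$, the Kodaira Laplacian divided by $\kappa$ is uniformly elliptic on the unit ball, with coefficients bounded in each $C^l$ norm. Interior estimates give $|s(x)|^2\leq C\kappa^n\|s\|^2$ for harmonic forms $s$. This bounds the trace of the kernel of the harmonic projection by $C\kappa^n$, and we integrate over $X$.
\end{proof}

\section{The manifolds $X$}\label{s-man}

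The construction in this section follows the toric description of Inoue's surfaces \cite{Ino77} and its extensions by Tsuchihashi \cite{Tsu87} and Sankaran \cite{San89}. What matters for us is that the set removed from the toric variety has real codimension two. A loop around this set is essential, although all monomials are single valued along it.

Let $\gamma\in GL(N)$ have no eigenvalue of modulus one. Let $N_\R=E^s\oplus E^u$ be the splitting into its contracting and expanding subspaces, and write $x=x_s+x_u$. We assume that $\dim E^s=2$.

Two cases will be used. Let $P$ be the companion matrix of $\lambda^3+\lambda-1$. It has one eigenvalue in $(0,1)$ and two non-real eigenvalues of modulus greater than one. Let $Q$ be the companion matrix of $\lambda^2-\lambda-1$, whose contracting eigenvalue is negative. We take either
\begin{align}
n&=3,& \gamma&=P^{-1},& &\text{so that }\det\gamma|_{E^s}>0,\label{e-case3}\\
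\text{or}\quad n&=5,& \gamma&=P\oplus Q,& &\text{so that }\det\gamma|_{E^s}<0.\label{e-case5}
\end{align}

Choose norms on $E^s$ and $E^u$ and a number $\theta<1$ such that $|\gamma x_s|\leq\theta|x_s|$ and $|\gamma x_u|\geq|x_u|$. Put
\[
\Omega:=N_\R\setminus(E^s\cup E^u),\qquad \Delta:=\Omega/\R_{>0}.
\]
Let $\mathcal C$ be a finite union of rational polyhedral cones which is contained in $\{|x_s|\leq|x_u|\}$ and contains $\{|x_s|\leq\theta^{1/4}|x_u|\}$ in its interior. Then $\gamma\mathcal C$ lies in the interior of $\mathcal C$. Put $\Phi:=\mathcal C\setminus\Int(\gamma\mathcal C)$. The translates $\gamma^j\Phi$ cover $\Omega$. Only consecutive ones meet, and they meet along a translate of $\partial\mathcal C$. The interior of $\Phi$ contains the cone $\{|x_s|=\theta^{1/2}|x_u|\}$.

\begin{lem}\label{l-fan}
Given finitely many rational polyhedral cones in $\Phi$, there is a smooth $\gamma$-invariant fan $\Sigma$ with support $\Omega\cup\{0\}$ in which $\Phi$ and each of the given cones is a finite union of cones.
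\end{lem}

\begin{proof}
Subdivide $\Phi$ into a finite rational simplicial fan, compatibly with $\partial\mathcal C$, $\gamma\partial\mathcal C$ and the given cones, so that no cone meets both $\partial\mathcal C$ and $\gamma\partial\mathcal C$. This gives two fans on $\partial\mathcal C$, one by restriction and one by pulling back with $\gamma$. Use a common simplicial refinement on $\partial\mathcal C$ and its image on $\gamma\partial\mathcal C$. Extend this subdivision to $\Phi$ by coning from a rational interior ray of each remaining cone, in order of increasing dimension.

The translates now form an invariant simplicial fan in which no cone meets one of its own translates. So the star subdivisions which desingularize a fan \cite[Section 2.6]{Ful93} can be performed on a whole $\gamma$-orbit at a time. The process stops because there are finitely many orbits of cones.
\end{proof}

Let $Y_\Sigma$ be the smooth toric variety, locally of finite type, defined by such a fan. Let $\mu:(\C^*)^n\to N_\R$ be the map $z\mapsto(-\log|z_j|)_j$. Put
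\[
\tX:=Y_\Sigma\setminus\mu^{-1}(E^u),\qquad \tX^\circ:=\mu^{-1}(N_\R\setminus E^u).
\]

\begin{lem}\label{l-compact}
The set $\tX$ is open in $Y_\Sigma$, and $X:=\tX/\langle\gamma\rangle$ is a compact connected complex manifold.
\end{lem}

\begin{proof}
Suppose that a sequence $z_\nu\in(\C^*)^n$ converges to a point of the orbit of a cone $\sigma\neq0$. Then $\mu(z_\nu)$ tends to infinity at bounded distance from $\sigma$, and $\sigma$ meets $E^s\cup E^u$ only at the origin. Hence $\mu^{-1}(E^u)$ is closed in $Y_\Sigma$. For the same reason, the function
\[
\tau=\log\frac{|x_s|}{1+|x_u|},\qquad x=\mu(z),
\]
defined on the dense set $\tX^\circ$, is bounded near every point of $\tX$.

Conversely, $\mu(\{|\tau|\leq c\})$ stays away from $E^u$, and outside a bounded set it lies in finitely many cones of $\Sigma$. Since $\mu^{-1}(\sigma)$ is relatively compact in $Y_\Sigma$ for each cone $\sigma$, the set $\{|\tau|\leq c\}$ is relatively compact in $\tX$. Finally, $-C\leq\tau\circ\gamma-\tau\leq\log\theta<0$. Thus $\langle\gamma\rangle\cong\Z$ acts properly, hence freely, and with compact quotient.
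\end{proof}

The compact torus $T$ acts on $\tX$. The quotient $B:=\tX/T$ is a manifold with corners whose interior is $N_\R\setminus E^u$. Thus $B$ has the homotopy type of a circle. Let $\ell$ generate $\pi_1(B)$. For $t\in\C^*$, let $\C_t$ be the rank one local system on $B$ with monodromy $t$ along $\ell$. We use the same symbol for its pull-back to $\tX$, and for the local system on $\Delta$ with monodromy $t$ around $E^u$.

The group $\pi_1(B/\langle\gamma\rangle)$ is generated by $\ell$ and $\gamma$, with the relation $\gamma\ell\gamma^{-1}=\ell^{\pm1}$. The sign is that of $\det\gamma|_{E^s}$. Its representations give flat bundles on $X$, as follows.
\begin{itemize}
\item In case \eqref{e-case3}, for $|t|=1$, the character $\ell\mapsto t$, $\gamma\mapsto1$ defines a unitary flat line bundle $G_t$. Its pull-back to $\tX$ is $\cO\otimes\C_t$.
\item In case \eqref{e-case5}, put $\omega=e^{2\pi i/3}$. The representation
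\[
\ell\mapsto\begin{pmatrix}\omega&0\\0&\overline\omega\end{pmatrix},\qquad
\gamma\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
defines a unitary flat bundle $E$ of rank two. Its pull-back is $\cO\otimes(\C_\omega\oplus\C_{\overline\omega})$.
\end{itemize}

\section{Twisted cohomology of thickened divisors}\label{s-weights}

We adapt the weight decomposition of toric cohomology \cite[Section 3.5]{Ful93}, and its asymptotic form \cite{HKP06}, to local coefficients.

Each ray $\rho$ of $\Sigma$ defines a compact toric divisor $D_\rho\subset\tX$ and a face $B_\rho=D_\rho/T$ of $B$. The faces and their non-empty intersections are closed balls. Their nerve is the triangulation of $\Delta$ given by $\Sigma$.

A \emph{support function} is a function $a$ on $\Omega$ which is linear on each cone and takes integer values on the primitive generators. It defines the divisor $D_a=\sum a(\rho)D_\rho$ and the closed set
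\[
B(a):=\bigcup_{a(\rho)<0}B_\rho .
\]
By the nerve theorem, $B(a)$ is homotopy equivalent to the full subcomplex of $\Delta$ spanned by the rays with $a(\rho)<0$. This subcomplex is a deformation retract of $\{a<0\}\subset\Delta$. These equivalences respect inclusions. They also respect the local systems $\C_t$, since a path through the faces $B_{\rho_1},B_{\rho_2},\dots$ can be pushed into the interior of $B$ along a broken line far out on the rays $\rho_1,\rho_2,\dots$.

Let $\psi\geq0$ be a non-zero support function with support in the interior of $\Phi$, and put $D=D_\psi$. This is a compact effective divisor in $\tX$, disjoint from its translates. We write $kD$ for the complex subspace defined by $\cO(-kD)$. It maps isomorphically onto its image in $X$, which we also denote by $kD$. A subscript $\xi$ denotes the Fourier component of weight $\xi$ for the action of $T$.

\begin{lem}\label{l-weights}
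For $\xi\in M$ we have $H^j(\tX,\cO)_\xi=H^j(B,B(\xi);\C)$. For every support function $a$,
\begin{equation}\label{e-weights}
H^j\bigl(kD,\cO(D_a)\otimes\C_t\bigr)=\bigoplus_{\xi\in M}H^j\bigl(\{\xi+a<k\psi\},\{\xi+a<0\};\C_t\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\pi:\tX\to B$ be the projection. Each point of $B$ has a basis of neighbourhoods whose preimages are products of discs and annuli. By Cartan's theorem B, the cohomology of a coherent sheaf on $\tX$ is that of its direct image on $B$. For a $T$-equivariant sheaf, integration over $T$ exhibits the part of weight $\xi$ as a direct summand of the direct image.

The monomial $z^\xi$ is a section of $\cO(D_a)$ exactly over the complement of $B(\xi+a)$. So the weight $\xi$ part of $\pi_*(\cO(D_a)\otimes\C_t)$ is $\C_t$ on this open set, extended by zero. This proves the first assertion. It also shows that the weight $\xi$ part of the quotient by $\cO(D_a-kD)\otimes\C_t$ has cohomology
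\[
H^j\bigl(B(\xi+a-k\psi),B(\xi+a);\C_t\bigr).
\]
The left side of \eqref{e-weights} is a finite dimensional continuous representation of $T$, so it is the sum of its weight spaces.
\end{proof}

For $\xi\in M_\R$ put
\begin{equation}\label{e-beta}
b_j(\xi,t):=\dim H^j\bigl(\{\xi<\psi\},\{\xi<0\};\C_t\bigr),\qquad
\beta_j(t):=\int_{M_\R}b_j(\xi,t)\,d\xi .
\end{equation}
These numbers depend on the function $\psi$ and not on the fan. Replacing $\psi$ by $e\psi$, with $e>0$, multiplies $\beta_j$ by $e^n$.

\begin{thm}\label{t-asy}
Let $a_k$ be support functions with $a_k(\rho)=o(k)$ for each ray $\rho$, as $k\to\infty$ along some sequence. Then, uniformly in $t\in\C^*$,
\[
h^j\bigl(kD,\cO(D_{a_k})\otimes\C_t\bigr)=k^n\beta_j(t)+o(k^n).
\]
\end{thm}

\begin{proof}
The summand of \eqref{e-weights} of weight $\xi$ is computed by relative simplicial cochains. They live on simplices having a vertex $\rho$ with $0\leq(\xi+a)(\rho)<k\psi(\rho)$. Such a vertex has $\psi(\rho)>0$, so only a fixed finite set of rays is involved. The summand therefore has bounded dimension. It depends only on $t$ and on which of the finitely many numbers
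\[
(\xi+a)(\rho),\qquad(\xi+a-k\psi)(\rho)
\]
are negative. We call this information the sign pattern of $\xi$.

The $\xi\in M_\R$ with a given pattern form a polyhedron. Its recession cone is rational and depends only on the pattern. Suppose that the pattern occurs at a lattice point and gives non-zero cohomology for some $t$. Then the recession cone is zero, since otherwise the left side of \eqref{e-weights} would be infinite dimensional. So for $a=a_k$ and for $a=0$, only weights with $|\xi|\leq Ck$ contribute, with $C$ independent of $k$ and $t$.

Among these weights, the patterns for $a_k$ and for $0$ differ only within distance $o(k)$ of finitely many hyperplanes. This accounts for $o(k^n)$ lattice points. For $a=0$ the sum is $\sum_\xi b_j(\xi/k,t)$, and the theorem follows by counting lattice points in finitely many dilated polytopes.
\end{proof}

Let $L:=\cO_X(-D)$. For a vector bundle $F$ on $X$, the exact sequence
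\[
0\to L^k\otimes F\to F\to F|_{kD}\to0
\]
gives
\begin{equation}\label{e-les}
\bigl|h^{j+1}(X,L^k\otimes F)-h^j(kD,F)\bigr|\leq h^j(X,F)+h^{j+1}(X,F).
\end{equation}

\section{Dependence on the monodromy}\label{s-tube}

We now choose $\psi$. Fix $w\in E^u$ with $|w|=1$. The closed curve $\{x_u=w,\ |x_s|=\theta^{1/2}\}$ lies in $\Int\Phi$ and in an affine hyperplane which misses the origin. Inscribe a fine polygon in it and perturb. We obtain a rational affine hyperplane $H\not\ni0$ and a simple closed polygon $\Gamma\subset H\cap\Int\Phi$ which winds once around $E^u$, and whose vertices $v_1,\dots,v_m$ are rational and span $N_\R$. The set
\[
\Xi:=\{\xi\in M_\R;\ 0<\xi(v_i)<1\text{ for all }i\}
\]
is open, bounded and non-empty. Distances in $H$ are measured with a fixed rational polyhedral norm, and we identify $H\cap\Omega$ with its image in $\Delta$.

\begin{thm}\label{t-tube}
For each $m_0\in\mathbb N$ there is $C>0$ with the following property. Let $\varepsilon>0$ be small and rational, and let $R\subset H$ be a non-empty union of at most $m_0$ rational simplices within distance $\varepsilon$ of $\Gamma$. Then there is a rational piecewise linear homogeneous function $\psi\geq0$, with support in $\Int\Phi$, such that for all $j$ and all $t,t'\in\C^*$,
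\begin{equation}\label{e-tube}
\Bigl|\beta_j(t)-\beta_j(t')-\vol(\Xi)\bigl(\dim H^j(R;\C_t)-\dim H^j(R;\C_{t'})\bigr)\Bigr|\leq C\varepsilon .
\end{equation}
\end{thm}

\begin{proof}
All constants below depend only on $\Gamma$ and $m_0$. Let $V\subset H$ be the closed $2\varepsilon$-neighbourhood of $\Gamma$. It is the union of $m$ convex polytopes, one for each edge. Cut $V$ by the hyperplanes which define these polytopes and the simplices of $R$, and take the barycentric subdivision. This gives a rational triangulation $K$ of $V$ with at most $C$ simplices, in which $R$ is a full subcomplex disjoint from $\partial V$.

Let $\psi$ be affine on each simplex of $K$, equal to $1$ at the vertices in $R$ and equal to $0$ at the other vertices. Extend $\psi$ by homogeneity to the cone over $V$, and by zero outside this cone.

Fix $\xi\in M_\R$. The difference of the two sets in \eqref{e-beta} is
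\[
Z:=\{0\leq\xi<\psi\}.
\]
It is relatively closed in $\{\xi<\psi\}$ and lies in the interior of $V$. By excision, $b_j(\xi,t)$ can be computed in any neighbourhood of $Z$. Computing in $V$ by means of $K$, we get
\begin{equation}\label{e-bdd}
b_j(\xi,t)\leq C .
\end{equation}

Let $Q_i$ be the closed ball of radius $C_1\varepsilon$ about $v_i$. We take $C_1$ so large that the two polytopes which belong to the edges at $v_i$ meet only inside $Q_i$. Polytopes of non-adjacent edges are disjoint when $\varepsilon$ is small. Hence $\C_t$ is trivial on $V\setminus Q_i$. If $Z$ misses some $Q_i$, it follows by excision that $b_j(\xi,t)$ does not depend on $t$.

Suppose instead that $Z$ meets every $Q_i$. Then $0\leq\xi<1$ at some point of each $Q_i$. Since the $v_i$ span $N_\R$ and $\varepsilon$ is small, this forces $|\xi|\leq C$, and then
\begin{equation}\label{e-outer}
-C_2\varepsilon\leq\xi(v_i)\leq1+C_2\varepsilon\quad\text{for all }i .
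\end{equation}
So only the $\xi$ satisfying \eqref{e-outer} contribute to $\beta_j(t)-\beta_j(t')$.

Enlarge $C_2$ if necessary, and consider those $\xi$ with
\begin{equation}\label{e-inner}
C_2\varepsilon<\xi(v_i)<1-C_2\varepsilon\quad\text{for all }i .
\end{equation}
For them $0<\xi<1$ on $V$. So $V\cap\{\xi<0\}$ is empty, and the vertices of $K$ with $\xi<\psi$ are exactly those of $R$. Hence $b_j(\xi,t)=\dim H^j(R;\C_t)$.

The regions \eqref{e-outer} and \eqref{e-inner} both differ from $\Xi$ by sets of measure $O(\varepsilon)$. Together with \eqref{e-bdd}, this proves \eqref{e-tube}.
\end{proof}

Once $\psi$ is chosen, Lemma~\ref{l-fan} provides a fan on whose cones it is linear. A positive integer multiple of $\psi$ is then a support function.

\begin{cor}\label{c-jump}
We can choose $\Sigma$, a support function $\psi$ and a constant $c>0$ so that:
\begin{enumerate}
\item[(i)] in case \eqref{e-case3}, $\beta_j(1)\geq\beta_j(t)+c$ for $j=0,1$ and all $t\neq1$;
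\item[(ii)] in case \eqref{e-case5}, for $t\in\{\omega,\overline\omega\}$ and $t'\in\{1,-1\}$,
\[
\beta_2(t)\geq\beta_2(t')+c,\qquad (\beta_1-\beta_0)(t)\geq(\beta_1-\beta_0)(t')+c .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) Take $R=\Gamma$. For $j=0,1$, the group $H^j(R;\C_t)$ has dimension one if $t=1$ and vanishes otherwise. Apply Theorem~\ref{t-tube} with $\varepsilon$ small.

(ii) Let $\Theta$ be the graph with two poles joined by three arcs, each divided at its midpoint. Let $g$ be the automorphism which fixes the poles and permutes the arcs cyclically. Its eigenvalues on $H^1(\Theta;\C)$ are $\omega$ and $\overline\omega$. Let $R_0$ be the mapping torus of $g$, triangulated so that its projection $p$ onto $\Gamma$ is simplicial. By the Wang sequence,
\[
\dim H^2(R_0;p^*\C_t)=
\begin{cases}1,&t\in\{\omega,\overline\omega\},\\0,&\text{otherwise.}\end{cases}
\]

Send each vertex of $R_0$ over $v_i$ to a rational point of $H$ within distance $\varepsilon$ of $v_i$, choosing these points in general position, and extend affinely. Let $R$ be the image. The number of its simplices does not depend on $\varepsilon$. Since $\dim H=4$, the map $R_0\to R$ only identifies finitely many points, and this does not change $H^2$. The map is also homotopic to $p$ within $V$. So $H^2(R;\C_t)\cong H^2(R_0;p^*\C_t)$.

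The first inequality now follows from Theorem~\ref{t-tube} for small $\varepsilon$. So does the second, because
\[
\dim H^1(R;\C_t)-\dim H^0(R;\C_t)=\dim H^2(R;\C_t)-\chi(R).\qedhere
\]
\end{proof}

\section{Line bundles on $X$}\label{s-pic}

In this section we are in case \eqref{e-case5}. To bound $\hh^q_{\NS}$ we must know that no line bundle on $X$ has monodromy $\omega$ or $\overline\omega$ along $D$, and that no other kind of twist is available.

\begin{lem}\label{l-h1}
We have $H^1(\tX,\cO)_0=H^1(B;\C)$, and $H^1(\tX,\cO)_\xi=0$ for $\xi\in M\setminus\{0\}$.
\end{lem}

\begin{proof}
The first assertion is contained in Lemma~\ref{l-weights}. Let $\xi\neq0$. The set $B(\xi)$ is homotopy equivalent to the open half-space $\{\xi<0\}$ with $E^s\cup E^u$ removed. It is connected, because both subspaces have codimension at least two.

Moreover $\xi$ does not vanish on $E^u$. Otherwise the non-zero lattice points $\xi\circ\gamma^j$ would tend to zero as $j\to+\infty$. So the half-space contains a small loop around $E^u$, and $H^1(B;\C)\to H^1(B(\xi);\C)$ is injective. The exact sequence of the pair gives $H^1(B,B(\xi);\C)=0$.
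\end{proof}

\begin{thm}\label{t-pic}
For every holomorphic line bundle $F$ on $X$ there are a support function $a$ and a sign $t\in\{1,-1\}$ such that
\[
F|_{kD}\cong\bigl(\cO(D_a)\otimes\C_t\bigr)|_{kD}\quad\text{for all }k\geq1 .
\]
We can choose $a$ so that $|a(\rho)|\leq C_\rho\|c_1(F)\|$ for every ray $\rho$, with $C_\rho$ independent of $F$.
\end{thm}

\begin{proof}
Let $\widetilde F$ be the pull-back of $F$ to $\tX$. The open set $\tX^\circ=(N_\R\setminus E^u)\times T$ is homotopy equivalent to $S^1\times T$. Hence
\[
H^1(\tX^\circ;\Z)=H^1(S^1;\Z)\oplus M,\qquad
H^2(\tX^\circ;\Z)=\bigl(H^1(S^1;\Z)\otimes M\bigr)\oplus\Lambda^2M .
\]
An orbit of $T$ can be contracted in $\tX$ to a fixed point of $T$. So $H^1(\tX;\Z)=H^1(B;\Z)$, and the restriction of $c_1(\widetilde F)$ to $\tX^\circ$ has no component in $\Lambda^2M$. Its other component is invariant under $\gamma$. But $\gamma$ acts by $-1$ on $H^1(S^1;\Z)$, and $-1$ is not an eigenvalue of $\gamma$ on $M$. So this component vanishes too.

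Thus $c_1(\widetilde F)$ comes from cohomology with supports in $\bigcup D_\rho$. It is therefore the class of a locally finite divisor $D_a$. By the exponential sequence,
\[
\widetilde F\cong\cO(D_a)\otimes\exp(2\pi i\eta),\qquad\eta\in H^1(\tX,\cO).
\]

Now use $\gamma^*\widetilde F\cong\widetilde F$. The divisor $\gamma^*D_a-D_a$ has zero Chern class, so it is the residue of a class in $H^1(\tX^\circ;\Z)$. The summand $H^1(S^1;\Z)$ extends to $\tX$ and has no residues. So $\gamma^*D_a-D_a$ is the divisor of a monomial. It follows that $\gamma^*\eta-\eta\in H^1(B;\Z)$.

Let $\eta_0\in H^1(B;\C)\cong\C$ be the weight zero part of $\eta$. Since $\gamma$ normalizes $T$, it commutes with the projection onto weight zero, and $\gamma^*\eta_0=-\eta_0$. Hence $2\eta_0\in\Z$, and $\exp(2\pi i\eta_0)=\cO\otimes\C_t$ with $t=\pm1$.

By Lemma~\ref{l-h1}, all Fourier components of $\eta-\eta_0$ vanish. Restriction to $kD$ commutes with the Fourier projections, and $H^1(kD,\cO_{kD})$ is the sum of its weight spaces. So $\eta-\eta_0$ restricts to zero on $kD$. This proves the first assertion.

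Adding an element of $M$ to $a$ does not change $\cO(D_a)$. So we may assume that $a=0$ on a fixed cone of dimension $n$. When we cross a wall of $\Sigma$, the value of $a$ on the new ray is a fixed linear combination of its values on the old cone and of the degree of $F$ on the compact invariant curve of that wall. This degree is $O(\|c_1(F)\|)$. Since $\Omega$ is connected, each ray is reached after finitely many crossings.
\end{proof}

\section{Proofs of the main results}\label{s-proof}

Let $\Sigma$ and $\psi$ be as in Corollary~\ref{c-jump}, and let $L=\cO_X(-D)$. To pass to higher dimensions we use $Y=\PP^{d}\times\PP^{d'}$ with the line bundle $A=\cO(1)\boxtimes\cO(-1)$, where $d,d'\geq0$. Suppose that $c_1(A_k)/k\to c_1(A)$. For large $k$ the bundle $A_k$ has cohomology only in degree $d'$, and
\begin{equation}\label{e-Y}
h^{d'}(Y,A_k)=\frac{k^{d+d'}}{d!\,d'!}+o(k^{d+d'}).
\end{equation}

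\begin{proof}[Proof of Theorem~\ref{t-1}]
First let $n=3$, take case \eqref{e-case3}, and let $q\in\{1,2\}$. By Lemma~\ref{l-bound}, the numbers $h^j(X,G_t)$ are bounded for $|t|=1$. So \eqref{e-les} and Theorem~\ref{t-asy} give, uniformly in $t$,
\[
h^q(X,L^k\otimes G_t)=k^3\beta_{q-1}(t)+o(k^3).
\]
Let $s$ have modulus one and infinite order. Put
\[
L_0=L,\qquad L_1=L\otimes G_s,\qquad L_2=L\otimes G_{-1}.
\]
We have $L_1^k=L^k\otimes G_{s^k}$, and $s^k\neq1$ for all $k\geq1$. Corollary~\ref{c-jump}(i) gives
\[
\hh^q(X,L_1)\leq3!\,\bigl(\beta_{q-1}(1)-c\bigr)<3!\,\beta_{q-1}(1)=\hh^q(X,L_0).
\]
The bundles $L_0$ and $L_1$ have the same curvature forms. Hence
\[
\hh^q(X,L_0)\leq\cM^q(X,L_0)=\cM^q(X,L_1).
\]
The sequence $k^{-3}h^q(X,L_2^k)$ tends to $\beta_{q-1}(1)$ along even $k$, and to the smaller number $\beta_{q-1}(-1)$ along odd $k$.

For general $n$, take $X\times Y$ with $d+d'=n-3$ and the bundles $L_i\boxtimes A$. By the K\"unneth formula and \eqref{e-Y}, the conclusions persist in degrees $1+d'$ and $2+d'$. These cover the range $1\leq q\leq n-1$.
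\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-2}]
First let $n=5$, take case \eqref{e-case5}, and let $q=3$. Let $L_\nu$ be line bundles with $c_1(L_\nu)/k_\nu\to c_1(L)$. Write $L_\nu=L^{k_\nu}\otimes F_\nu$, so that $\|c_1(F_\nu)\|=o(k_\nu)$. By Lemma~\ref{l-bound}, $h^j(X,F_\nu)=o(k_\nu^5)$ for all $j$.

By Theorem~\ref{t-pic}, the restriction of $F_\nu$ to $k_\nu D$ is $\cO(D_{a_\nu})\otimes\C_{t_\nu}$, with $t_\nu=\pm1$ and $a_\nu(\rho)=o(k_\nu)$ for each $\rho$. So \eqref{e-les} and Theorem~\ref{t-asy} give
\[
h^3(X,L_\nu)=k_\nu^5\,\beta_2(t_\nu)+o(k_\nu^5).
\]
Therefore
\begin{equation}\label{e-up}
\hh^3_{\NS}(X,L)\leq5!\,\max\{\beta_2(1),\beta_2(-1)\}.
\end{equation}

For the flat bundle $E$ of rank two, the same two results give
\[
h^3(X,L^k\otimes E)=k^5\bigl(\beta_2(\omega)+\beta_2(\overline\omega)\bigr)+o(k^5).
\]
By \eqref{e-lower},
\begin{equation}\label{e-down}
\cM^3(X,L)\geq5!\,\frac{\beta_2(\omega)+\beta_2(\overline\omega)}2 .
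\end{equation}
By Corollary~\ref{c-jump}(ii), the right side of \eqref{e-down} exceeds that of \eqref{e-up} by at least $5!\,c$.

For general $n$, take $X\times Y$ with $d+d'=n-5$ and the bundle $L\boxtimes A$. Every line bundle on $X\times Y$ is an exterior product of line bundles on the factors. By the K\"unneth formula and \eqref{e-Y}, the bounds \eqref{e-up} and \eqref{e-down} hold in degree $3+d'$, with their right sides multiplied by the same positive constant. This covers $3\leq q\leq n-2$.

Finally, replacing $L$ by $L^{-1}$ and $q$ by $n-q$ preserves $\cM^q$. By Serre duality it also preserves $\hh^q_{\NS}$. This gives the case $q=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-small}]
We may assume that $m\geq2n+1$. The number of eigenvalues in $(0,k^{-m}]$ is
\[
\dim H^q_{\leq k^{-m}}(X,L^k)-h^q(X,L^k).
\]
By Theorem~\ref{t-low}(ii), for any choice of metrics this is at least
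\[
\frac{k^n}{n!}\bigl(\cM^q(X,L)-\hh^q(X,L)\bigr)-o(k^n).
\]
The difference in brackets is positive and does not depend on the metrics.
\end{proof}

\begin{rem}\label{r-strong}
Question~\ref{q} has a version for the strong Morse inequalities, in which $h^q$ is replaced by $\sum_{j\leq q}(-1)^{q-j}h^j$ and $X(u,q)$ by $\bigcup_{j\leq q}X(u,j)$. It also has a negative answer. Indeed, in the proofs above $h^0(X,L^k\otimes F)\leq h^0(X,F)=o(k^n)$. So for $n=3$ and $q=1$, the alternating sum has the same leading term as $h^1$. For $n=5$ and $q=2$ its leading term is given by $\beta_1-\beta_0$. The proof of Theorem~\ref{t-2} then applies, with the second inequality of Corollary~\ref{c-jump}(ii) and the strong form of Theorem~\ref{t-low}(i).
\end{rem}

\begin{rem}\label{r-kahler}
In case \eqref{e-case3}, the loop $\ell$ has infinite order in $H_1(X;\Z)$ and can be represented by a chain of rational curves. Every holomorphic one-form has zero period along such a chain, so $X$ is not K\"ahler. In case \eqref{e-case5} the same argument applies to the double cover $\tX/\langle\gamma^2\rangle$. Some such restriction is inherent in the method: on a projective manifold, the right side of \eqref{e-lower} equals $\hh^q(X,L)$ for every $E$, by the continuity results of \cite{Kur06}.
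\end{rem}

\begin{thebibliography}{99}

\bibitem{AG62} A.~Andreotti and H.~Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem{Ber04} R.~Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem{Dem85} J.-P.~Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

\bibitem{Dem10} J.-P.~Demailly, \emph{Holomorphic Morse inequalities and asymptotic cohomology: a tribute to Bernhard Riemann}, Milan J. Math. \textbf{78} (2010), 265--277.

\bibitem{Dem11} J.-P.~Demailly, \emph{A converse to the Andreotti--Grauert theorem}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{20} (2011), 123--135.

\bibitem{Ful93} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

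\bibitem{HKP06} M.~Hering, A.~K\"uronya and S.~Payne, \emph{Asymptotic cohomological functions of toric divisors}, Adv. Math. \textbf{207} (2006), 634--645.

\bibitem{HM14} C.-Y.~Hsiao and G.~Marinescu, \emph{Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles}, Comm. Anal. Geom. \textbf{22} (2014), 1--108.

\bibitem{HM19} C.-Y.~Hsiao and G.~Marinescu, \emph{On the singularities of the Bergman projections for lower energy forms on complex manifolds with boundary}, arXiv:1911.10928.

\bibitem{Ino77} M.~Inoue, \emph{New surfaces with no meromorphic functions II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 91--106.

\bibitem{Kur06} A.~K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. \textbf{128} (2006), 1475--1519.

\bibitem{LSW22} X.~Li, G.~Shao and H.~Wang, \emph{On Bergman kernel functions and weak Morse inequalities}, arXiv:2208.01994.

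\bibitem{MM07} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{Mat13} S.~Matsumura, \emph{Asymptotic cohomology vanishing and a converse to the Andreotti--Grauert theorem on surfaces}, Ann. Inst. Fourier \textbf{63} (2013), 2199--2221.

\bibitem{Nov86} S.~P.~Novikov, \emph{Bloch homology. Critical points of functions and closed $1$-forms}, Soviet Math. Dokl. \textbf{33} (1986), 551--555.

\bibitem{Ott12} J.~C.~Ottem, \emph{Ample subvarieties and $q$-ample line bundles}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem{PSW24} X.~Peng, G.~Shao and W.~Wang, \emph{Asymptotics of spectral functions of lower energy forms on weakly $1$-complete manifolds}, arXiv:2404.11908.

\bibitem{San89} G.~K.~Sankaran, \emph{A class of non-K\"ahler manifolds}, T\^ohoku Math. J. \textbf{41} (1989), 43--64.

\bibitem{Tot13} B.~Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

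\bibitem{Tsu87} H.~Tsuchihashi, \emph{Certain compact complex manifolds with infinite cyclic fundamental groups}, T\^ohoku Math. J. \textbf{39} (1987), 519--532.

\bibitem{Yang19} X.~Yang, \emph{A partial converse to the Andreotti--Grauert theorem}, Compos. Math. \textbf{155} (2019), 89--99.

\end{thebibliography}

\end{document}
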